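# Stable and robustly chaotic chimera states in Josephson junction arrays of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of identical Josephson junctions with global mean-field coupling and rf forcing show chimeralike states, in which a coherent librating group coexists with an incoherent rotating group. We prove that this array has attracting chimera states. For weak damping we determine all Floquet exponents of a periodic chimera, uniformly in the size of the array, and obtain sharp stability boundaries. We then prove that, for an open set of parameters, rf forcing produces an open set of chimera trajectories that all have a positive Lyapunov exponent.

---

In a chimera state, identical oscillators split into a coherent and an incoherent part. Such states were first identified under nonlocal coupling [1], but they also occur under global coupling [2], where a bistability sustained by the mean field can support them [3]. Proofs for finite networks are scarce. Those of Ref. [4] concern phase oscillators that are divided into modules in advance and, in the chaotic case, use specially constructed coupling functions.

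For rf-driven Josephson arrays, coexisting order and turbulence were reported in Ref. [5]. Mishra *et al.* [6] identified chimeralike states numerically, at couplings between those of coherent libration and coherent rotation. Similar mixed states appear in simulations of pendulum networks [7].

The main obstacle to a proof is the stability of the rotating group. Splay states, whose phases are staggered evenly in time, are known to exist [8], and they have many neutral directions when the junctions have no capacitance [9]. For junctions with capacitance, Watanabe and Swift [10] used a high-frequency expansion [11] to resolve the first two harmonics, which decides stability for four junctions. They noted that larger arrays impose further conditions, which might require precise tuning.

Here we control all harmonics at once. This gives stable chimeras in the model of Ref. [6] in an explicit parameter region that does not shrink as the array grows. It also leads to robustly chaotic chimeras. To our knowledge, neither has been proved for this array before.

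The model is

$$\ddot\phi_j+\alpha\dot\phi_j+\sin\phi_j=I+I_{rf}\sin\Omega t+\frac{K\alpha}{N}\sum_{i=1}^N\dot\phi_i .\tag{1}$$

Write $N=m+n$, $p=m/N$ and $q=n/N$. We call a solution an *$(m,n)$-chimera* if it has two properties.

* There are $m$ librating junctions. They stay in $|\phi_j|<\pi$, and their differences decay exponentially.
* The other $n$ junctions rotate, with $\liminf\phi_j/t>0$. Their phases stay pairwise separated modulo $2\pi$, and their Kuramoto order parameter stays small. It is $O(\alpha^2)$ in all results below.

Such a state has libration index $q$ in the sense of Ref. [6], and no two rotators ever cluster. We label it by the mean voltage $\omega$ of the rotators and put

$$B=\alpha\omega,\qquad \varepsilon=\omega^{-2}=(\alpha/B)^2,\qquad \gamma=B\varepsilon .$$

**Theorem 1.** *Let $(q,K,B)$ range over a compact subset of $\{0<q\le1,\ 0<K<2,\ 0<B<1\}$. There is $\alpha_0>0$, independent of $N$, such that the following holds for $0<\alpha<\alpha_0$, $m\ge1$, $n\ge3$ and $I_{rf}=0$. At a bias*

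$$I=B\left[1-Kq+\tfrac12\varepsilon^2+O(\varepsilon^3)\right],\tag{2}$$

*Eq. (1) has a periodic $(m,n)$-chimera whose rotators form a splay state. It is orbitally exponentially stable in the full $2N$-dimensional phase space if*

$$Kq<1,\qquad Kp<1,\qquad 4(2-K)B^2>Kq\tag{3}$$

*hold on the compact set. It is unstable if one of these inequalities is reversed there.*

The slow Floquet exponents of the rotating group, per unit of $\omega t$, satisfy

$$\operatorname{Re}\lambda_1=-\frac{Kq\,\varepsilon^3}{16B}\left[4(2-K)B^2-Kq\right]+O(\varepsilon^4),\tag{4}$$

$$\operatorname{Re}\lambda_k=-4Kq\gamma\,(2k-K)\,|\rho|^{2k}\,[1+O(\varepsilon)],\qquad 2\le k<n/2 ,\tag{5}$$

where $\rho=\frac\varepsilon4[1+O(\varepsilon)]$. For $k=n/2$ the right side of (5) is doubled. The errors are uniform in $k$ and $N$. Thus all higher harmonics are damped without any tuning. The same proof covers the pure splay state, $m=0$.

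For $0<K<1$, Eqs. (2) and (3) give, as $\alpha\to0$, the window

$$(1-Kq)\sqrt{\frac{Kq}{8-4K}}<I<1-Kq .\tag{6}$$

It is nonempty for every such $K$ and every $q$. At its lower edge the rotators begin to bunch. At its upper edge the librators reach their critical current. For $q=1/2$ and the coupling $K=0.49$ used in Ref. [6], it is approximately $0.152<I<0.755$.

**Corollary.** *The stable chimeras of Theorem 1 persist, for an open set of initial conditions, under sufficiently weak forcing of any given frequency. Attracting chimeras also exist under strong forcing,*

$$I_{rf}=A\Omega\sqrt{\Omega^2+\alpha^2(1-K)^2},\qquad 0<A\le\pi/2,\quad 0<K<1,$$

*if $I/J_0(A)$ lies in the window (6), $\alpha$ is small, and $\Omega$ is then taken large. Here $J_0$ is the Bessel function, and the coherent group librates with amplitude close to $A$.*

These results explain the broken symmetry. Every junction carries the dc current $I+KqB\approx B$, at which both libration and rotation are possible. The mean field cancels from the difference of two librators, so damping synchronizes them. Rotators instead repel each other. One form of this repulsion needs no small parameter.

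**Proposition.** *For $I_{rf}=0$, $N\geq2$, $0<K<2$ and any $\alpha>0$ and $I$, every coherent rotation with periodic, nonvanishing voltage is unstable.*

We next show that the forcing can make the chimera chaotic.

**Theorem 2.** *Let $q$ range over a compact subset of $(4/7,1]$, and let $\varepsilon$ be sufficiently small, independently of $N$. For every $m\ge1$ and $n\ge4$ with such a $q$, there is a nonempty open set of parameters $(\alpha,I,I_{rf},\Omega,K)$ with the following property. Every solution of (1) starting in a certain nonempty open set is an $(m,n)$-chimera and has a positive largest Lyapunov exponent. These parameters accumulate at a point with $I_{rf}=0$ and*

$$Kq=1-\tfrac32\varepsilon^2+O(\varepsilon^3),\qquad B^2=\frac{q}{8q-4}+O(\varepsilon),\qquad \Omega=2\omega[1+O(\varepsilon^2)].\tag{7}$$

Because the set is open, this chaos is not interrupted by periodic windows. The bias is $I=O(\alpha^4)$, far below the retrapping current $\approx4\alpha/\pi$ [12]. An isolated unforced junction therefore has no rotating state, as in Ref. [6], and the rotation is sustained by the coupling. Since $\varepsilon$ is independent of $N$, the theorem includes large arrays with $p<\varepsilon^2$, for which $K<1$.

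The proof reduces the array to the Shimizu–Morioka system. The use of this system as a normal form goes back to Ref. [13], and the robustness argument follows Ref. [14]. We rely on the published computer-assisted theorem [15] that it has a Lorenz attractor. All proofs are in the Supplementary Material.

In summary, the array (1) has attracting chimeras of arbitrary size, with explicit stability boundaries, and rf forcing can make them robustly chaotic. The results have three limits.

* They require weak damping and do not cover the particular parameter point simulated in Ref. [6], or the cluster and coherent rotating states found there.
* The chaos is collective. The rotators keep their cyclic order, and we do not prove independent chaotic motion of each one.
* The basins, the admissible forcing and the size of the open set in Theorem 2 depend on $N$.

---

# Supplementary Material

We use the time $\tau=\omega t$, with $D={}'=d/d\tau$. Without forcing, Eq. (1) becomes

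$$\phi_j''+\gamma\phi_j'+\varepsilon\sin\phi_j=\varepsilon I+\frac{K\gamma}N\sum_i\phi_i' .$$

For a $2\pi$-periodic function $u$, we write $u_k$ for its Fourier coefficients and $\langle u\rangle=u_0$ for its mean. Its size is measured by $\sum|u_k|$. The projection $\Pi_k$ keeps the harmonics congruent to $k$ modulo $n$. Constants in estimates in $\varepsilon$ never depend on $k$, $m$ or $n$.

### A. Waveform of a rotating junction

**Lemma.** *For small $\varepsilon$ there are a constant $H_0$ and a solution $\varphi=\tau+O(\varepsilon)$ of*

$$\varphi''+\gamma\varphi'+\varepsilon\sin\varphi=\varepsilon H_0,$$

*with $\varphi-\tau$ periodic and of mean zero, that have the following property. Put*

$$v=\varphi',\qquad C=\varepsilon\cos\varphi,\qquad S=\varepsilon\sin\varphi,\qquad L=D^2+\gamma D+C,$$

*so that $Lv=0$. The transposed equation $L^TZ=0$ has a real periodic solution with $\langle Z\rangle=1$, and for all $k\ge1$*

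$$v_k=2\rho^k(1+d_k),\qquad d_k=O(\varepsilon/k),\qquad Z_k=v_k[1-2i\gamma+O(\varepsilon^2)],\tag{S1}$$

*where $\rho=\frac\varepsilon4[1+O(\varepsilon)]$ is a complex number.*

*Proof.* Consider the set of pairs $(\rho,d)$ with $|4\rho/\varepsilon-1|\le\frac12$ and $|d_k|\le M\varepsilon/k$, where $M\varepsilon\le\frac12$. It is convex, and compact in the product topology. Each pair defines a real $v$ with $v_0=1$, and hence $\varphi$.

With $\xi=\rho e^{i\tau}$ we have

$$Q:=\varepsilon e^{-i\varphi}=\varepsilon e^{-i\tau}\,\mathcal G(\xi)/\overline{\mathcal G(\xi)},\qquad \mathcal G(\xi)=(1-\xi)^2\exp\Big(-2\sum_{k\ge1}d_k\xi^k/k\Big).$$

The Taylor coefficients of $\mathcal G$ are $O(1)$, and those of $1/\mathcal G$ are $O(k+1)$. Hence $Q_{-1}=\varepsilon+O(\varepsilon^3)$, and $Q_k=O(\varepsilon^2|\rho|^k)$ for $k\ge0$.

Let $E=v'+\gamma v+S-\varepsilon H_0$, with $H_0$ chosen so that $E_0=0$. The condition $E_1=0$ reads

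$$\rho=\frac{\varepsilon\,[1+O(\varepsilon^2)]}{4(1-i\gamma)(1+d_1)} .\tag{S2}$$

For the other harmonics we use

$$(D-iv)E=v''-\tfrac i2(v^2)'+\gamma v'-i\gamma v^2+i\varepsilon H_0v+iQ' ,$$

$$(v^2)_k=2v_k+4\rho^k\sum_{j=1}^{k-1}(1+d_j)(1+d_{k-j})+O(|\rho|^{k+2}).$$

Put $\Sigma_k=d_1+\dots+d_k$. For $k\ge2$, the $k$th harmonic of $(D-iv)E$ vanishes exactly when

$$(k-1)d_k-2\Sigma_{k-1}=\mathcal N_k,\qquad \mathcal N_k=\sum_{j=1}^{k-1}d_jd_{k-j}+O(\varepsilon).\tag{S3}$$

The last constant is independent of $M$. For a given bounded $\mathcal N$, a solution of (S3) is

$$\Sigma_k=-k(k+1)\sum_{j>k}\frac{\mathcal N_j}{j^3-j}.$$

It satisfies $|\Sigma_k|\le\frac12\sup|\mathcal N|$, and so $|d_k|\le4\sup|\mathcal N|/k$.

Since $\sup|\mathcal N|=O(\varepsilon+M^2\varepsilon^2)$, this formula and (S2) define a continuous map of our set into itself when $M$ is large and $\varepsilon$ is small. Schauder's theorem gives a fixed point. There $E_0=E_{\pm1}=0$, and

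$$(k-1)E_k=\sum_{j\ne0}v_jE_{k-j}\qquad(k\ge2).$$

As $E$ is real, $\sup|E_k|\le O(\varepsilon)\sup|E_k|$. Hence $E=0$.

The identity $C=Q+iS$ now gives $C_0=O(\varepsilon^2)$ and

$$C_k=Q_k+(k-i\gamma)v_k=\rho^k[2k+O(\varepsilon)]\qquad(k\ge1).$$

We must solve $(k^2+i\gamma k)Z_k=(CZ)_k$, and we know that $(k^2-i\gamma k)v_k=(Cv)_k$. Substitute $Z_0=1$, $Z_k=(1-2i\gamma)v_k+\gamma\rho^kX_k$ and $Z_{-k}=\bar Z_k$. The leading source term is $2i\gamma(C_k-kv_k)=O(\gamma\varepsilon|\rho|^k)$, so

$$(k^2+i\gamma k)X_k=2\sum_{l=1}^{k-1}(k-l)X_l+O(\varepsilon k)(1+\sup|X|).$$

The weights in the sum add up to $k^2-k$. The set $\sup|X|\le M'\varepsilon$ is therefore mapped into itself for large $M'$, and Schauder's theorem applies again. Thus $L^TZ$ is constant. Pairing it with $v$ shows that the constant is zero. ∎

Multiplying the junction equation by $v$ and averaging gives

$$H_0=B\langle v^2\rangle=B[1+\tfrac12\varepsilon^2+O(\varepsilon^3)].$$

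### B. Periodic chimera state

Put $\tau_j=\tau+2\pi j/n$. We seek rotators $\phi_j=\tau_j+f(\tau_j)$, with $\langle f\rangle=0$, and a common $2\pi/n$-periodic librator phase $x$. With $H=I+KqB$, the equations are

$$\begin{aligned}f''+\gamma f'+\varepsilon\sin(\tau+f)&=\varepsilon(H-B)+K\gamma(q\Pi_0f'+px'),\\ x''+\gamma x'+\varepsilon\sin x&=\varepsilon H+K\gamma(q\Pi_0f'+px').\end{aligned}$$

Apply $D^{-2}$ to the zero-mean parts, and divide the means by $\varepsilon$. At $\varepsilon=0$ the resulting system has the nondegenerate solution $f=0$, $x=\arcsin B$, $H=B$. The projection $\Pi_0$ has norm one. The implicit function theorem therefore gives a solution analytic in $(\varepsilon,B,K)$, with domain and bounds independent of $N$.

The triple $(\varphi-\tau,\arcsin H_0,H_0)$ solves the system up to the residual $Kq\gamma\Pi_0(v-1)=O(\varepsilon|\rho|^n)$. It thus differs from the true solution by $O(\varepsilon|\rho|^n)$, which proves (2).

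The coupling contains no first harmonic, so the first harmonics of $f$ and $\varphi-\tau$ differ only by $O(\varepsilon^2|\rho|^n)$. With $\delta C=\varepsilon\cos(\tau+f)-C$ and $\chi=\sqrt{1-H_0^2}$, it follows that

$$\delta C=O(\varepsilon^2|\rho|^n),\qquad \langle\delta C\rangle=O(\varepsilon^3|\rho|^n),\qquad \varepsilon\cos x=\varepsilon\chi+O(\varepsilon^2|\rho|^n).\tag{S4}$$

*Every solution of (1) that stays close enough to this cycle is an $(m,n)$-chimera.* The rotators have the required properties because $f,f'=O(\varepsilon)$. The difference $d$ of two librators obeys $\ddot d+\alpha\dot d+\tilde\chi(t)d=0$ with $|\tilde\chi-\chi|\ll\alpha$. It decays exponentially by Gronwall's inequality.

### C. Floquet exponents

Differences between librators give $2(m-1)$ stable exponents, as just shown. For the other $2n+2$, we perturb rotator $j$ by $e^{\lambda\tau-2\pi ijk/n}u(\tau_j)$ and every librator by $e^{\lambda\tau}w(\tau)$, where $w=\Pi_kw$. We call this sector $k$. With $D_\lambda=D+\lambda$,

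$$\begin{aligned}[D_\lambda^2+\gamma D_\lambda+C+\delta C]\,u&=K\gamma D_\lambda(q\Pi_ku+pw),\\ [D_\lambda^2+\gamma D_\lambda+\varepsilon\cos x]\,w&=K\gamma D_\lambda(q\Pi_ku+pw).\end{aligned}\tag{S5}$$

Sectors $k$ and $-k$ are complex conjugate, so we take $0\le k\le n/2$.

For $|\lambda|\le\frac14$, the nonzero harmonics of (S5) can be solved for by a Neumann series. For $k\ne0$ this leaves one equation, $F_k(\lambda)u_0=0$. For $k=0$ it leaves a $2\times2$ system for $(u_0,w_0)$. The reduced equations are analytic in $(\lambda,\varepsilon,B,K)$, with bounds independent of $N$.

*The uncoupled operator.* Let $L_\lambda=D_\lambda^2+\gamma D_\lambda+C$, and let $\mathcal R$ be the inverse of its compression to zero-mean functions. Define $v^\lambda$ and $Z^\lambda$, both of mean one, and the constant $F(\lambda)$ by

$$L_\lambda v^\lambda=L_\lambda^TZ^\lambda=F(\lambda).$$

Then $v^\lambda,Z^\lambda=1+O(\varepsilon)$, and their harmonics with $|l|\ge2$ are $O(\varepsilon^2)$. Also $F=\lambda^2+\gamma\lambda+O(\varepsilon^2)$ and $F(0)=0$. By (S1),

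$$\partial_\lambda F(0)=\langle Z(2v'+\gamma v)\rangle=\gamma[1-\tfrac32\varepsilon^2+O(\varepsilon^3)].\tag{S6}$$

*Sectors $k\ne0$.* Drop $\delta C$ and replace $\cos x$ by $\chi$. The mean couples to the other harmonics only at order $\varepsilon$, so by (S4) this changes $F_k$ by $O(\varepsilon^3|\rho|^n)$.

Eliminating $w$ then gives $L_\lambda u=Tu$. The operator $T$ annihilates the harmonics $l\not\equiv k$ and multiplies the others by

$$t_l=Kq\gamma s_l\left[1-\frac{Kp\gamma s_l}{s_l^2+\gamma s_l+\varepsilon\chi}\right]^{-1},\qquad s_l=\lambda+il .$$

For $u_0=1$ we have $u=v^\lambda+\mathcal RTu$. Pairing the equation with $Z^\lambda$ yields

$$F_k(\lambda)=F(\lambda)-\langle Z^\lambda(1-T\mathcal R)^{-1}Tv^\lambda\rangle+O(\varepsilon^3|\rho|^n).\tag{S7}$$

The middle term is $O(\varepsilon^3)$ on the disc. Cauchy's estimates and (S6) give, for $|\lambda|\le\frac18$,

$$F_k(\lambda)=\lambda^2[1+O(\varepsilon^2)]+\gamma\lambda[1+O(\varepsilon^2)]-\gamma G_k,\qquad G_k:=-F_k(0)/\gamma .\tag{S8}$$

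To evaluate $G_k$ we use three facts at $\lambda=0$:

* $(1-T\mathcal R)^{-1}=1+\operatorname{diag}(t_l/s_l^2)+O(\varepsilon^2)$ on the range of $\Pi_k$.
* $t_l(1+t_l/s_l^2)=Kq\gamma[il+K\gamma+O(\varepsilon^2)]$.
* $Tv=O(\varepsilon k|\rho|^k)$, and $Z_l=O(|\rho|^k)$ for all $l\equiv k$.

Insert (S1) into (S7). Since $n\ge2k$,

$$G_k=Kq\sum_{l\equiv k}|v_l|^2\big[il-\gamma(2|l|-K)\big]+O(\varepsilon^2k|\rho|^{2k}).\tag{S9}$$

In particular $G_k=O(k|\rho|^{2k})=O(\varepsilon^2)$. By Rouché's theorem, (S8) has one root $-\gamma+O(\varepsilon^2)$ and one root

$$\lambda_k=G_k-G_k^2/\gamma+O(\varepsilon^2|G_k|).$$

For $k\ge2$, the term $G_k^2/\gamma$ is absorbed in the error of (S9). The terms with $|l|=k$ dominate the real part, which gives (5). There are two such terms when $k=n/2$.

For $k=1$, the term $G_1^2/\gamma$ must be kept. With $|v_1|^2=\varepsilon^2/4+O(\varepsilon^3)$ we obtain (4) and

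$$\sigma:=\operatorname{Im}\lambda_1=Kq\varepsilon^2/4+O(\varepsilon^3).$$

*Sector $k=0$.* The corrections (S4) and the coupling through harmonics $|l|\ge n$ are both $O(\varepsilon^5)$. The determinant is therefore

$$[F(\lambda)-Kq\gamma\lambda]\,[\lambda^2+\gamma(1-Kp)\lambda+\varepsilon\chi]-K^2pq\gamma^2\lambda^2+O(\varepsilon^5).\tag{S10}$$

It vanishes at $\lambda=0$ by time-translation invariance. So does its explicit part, and hence the error remains $O(\varepsilon^5)$ after division by $\lambda$. The other three roots are

$$\begin{aligned}\lambda_0&=-\gamma\left(1-Kq-\tfrac32\varepsilon^2\right)[1+O(\varepsilon)]+O(\varepsilon^4),\\ \lambda_\pm&=\pm i\sqrt{\varepsilon\chi}-\tfrac\gamma2(1-Kp)+O(\varepsilon^{3/2}).\end{aligned}\tag{S11}$$

Solutions from different sectors, or from distinct roots in one sector, are independent. Table I thus lists all $2N$ exponents when $\lambda_0\ne0$, and by continuity also when $\lambda_0=0$. Theorem 1 follows. ∎

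*Table I. Floquet exponents and their stability conditions for small $\varepsilon$.*

| Exponents | Number | Stable when |
|---|---|---|
| time shift | $1$ | neutral |
| librator differences | $2m-2$ | always |
| $\lambda_\pm$ | $2$ | $Kp<1$ |
| $\lambda_0$ | $1$ | $Kq<1$ |
| $-\gamma+O(\varepsilon^2)$ | $n-1$ | always |
| $\lambda_1,\bar\lambda_1$ | $2$ | $4(2-K)B^2>Kq$ |
| higher harmonics | $n-3$ | always |

### D. Chimera states under rf forcing

A stable cycle is a normally attracting invariant circle of every time-$t$ map with $t>0$. Such a circle persists under $C^1$-small perturbations, is locally unique, and attracts exponentially [16]. Together with Sec. B, this proves the Corollary for weak forcing.

For strong forcing, let $\Xi(t)$ be the zero-mean periodic solution of

$$\ddot\Xi+\alpha(1-K)\dot\Xi=I_{rf}\sin\Omega t .$$

It is a sinusoid of amplitude $A$. The substitution $\phi_j=\psi_j+\Xi$ removes the drive and replaces $\sin\phi_j$ by $\sin(\psi_j+\Xi)$, whose time average is $J_0(A)\sin\psi_j$. After a rescaling of time, the averaged system is the unforced Eq. (1) with damping $\alpha/\sqrt{J_0(A)}$ and bias $I/J_0(A)$. Theorem 1 applies to it.

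Consider the stroboscopic map over $\lfloor\Omega/2\pi\rfloor$ periods. By averaging the system and its variational equation, this map converges in $C^1$ to the averaged time-one map as $\Omega\to\infty$. The attracting circle therefore persists.

It also persists inside the invariant subspace where the librators coincide. By uniqueness it lies in that subspace, so the librators synchronize exponentially. Their phases stay in $|\phi_j|<\pi$ because $A+\arcsin B<\pi$. The phase differences of the rotators are unaffected by $\Xi$. ∎

### E. Instability of coherent rotation

The following argument is a form of the known monotonicity of a principal eigenvalue with respect to drift.

Let all $\phi_j$ equal $\phi$, and put $\tilde\alpha=\alpha(1-K)$ and $\Delta=(\alpha^2-\tilde\alpha^2)/4>0$. The periodic function $R=\ddot\phi/\dot\phi+\tilde\alpha/2$ has mean $\tilde\alpha/2$ and satisfies

$$\dot R+R^2=\tilde\alpha^2/4-\cos\phi .$$

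The flow of $\dot P=\Delta-2RP-P^2$ maps a large interval $[0,M]$ into its interior, so it has a positive periodic solution $P$. This solution is not constant, since otherwise $R$ and $\cos\phi$ would be constant. Dividing by $P$, averaging, and using Jensen's inequality gives

$$\tilde\alpha+\langle P\rangle=\Delta\langle1/P\rangle>\Delta/\langle P\rangle .$$

Hence $(\langle P\rangle+\tilde\alpha/2)^2>\alpha^2/4$. As $\tilde\alpha>-\alpha$, this forces $\langle P+R\rangle>\alpha/2$.

The function $d=\exp\int(P+R-\alpha/2)\,dt$ solves the transverse equation $\ddot d+\alpha\dot d+d\cos\phi=0$ and grows exponentially. ∎

### F. Transition to chaotic rotation

*Step 1: the critical cycle.* Substitute $\lambda=\varepsilon^2\Lambda$ in $F_1/\varepsilon^3$, and $\lambda=\varepsilon\Lambda$ in (S10) divided by $\varepsilon^2\lambda$. Both equations have a simple root $\Lambda$ at $\varepsilon=0$. Hence $\lambda_0$ and $\lambda_1$ are analytic in $(\varepsilon,B,K)$ with uniform bounds, and their expansions may be differentiated.

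At $\varepsilon=0$, the map

$$(B,K)\mapsto(\lambda_0/\varepsilon,\ \operatorname{Re}\lambda_1/\varepsilon^3)$$

has a nondegenerate zero at $K=1/q$, $B^2=q/(8q-4)$. For $q>4/7$ this point satisfies $B<1$, $K<2$ and $Kp<1$. The zero persists for small $\varepsilon$, and (S11) gives the value of $Kq$ in (7).

At this zero the critical exponents are $0,0,\pm i\sigma$, and all others are stable. The double zero is a Jordan block, because the matrix of sector $0$ has the nonzero entry $\varepsilon\chi+O(\varepsilon^5)$ and so has a one-dimensional kernel.

*Step 2: normal form.* Fix $\varepsilon$, and let $\nu$ be the deviation of $I$ from the value (2). Write the scaled drive as $\zeta+\bar\zeta$, where $\zeta'=i\varpi\zeta$, $|\zeta|=\varepsilon I_{rf}/2$, and $\varpi=\Omega/\omega$ is near $2+2\sigma$.

We apply the center manifold and normal form theorems for a closed orbit [17] to the system extended by $\zeta$. Let $\Theta$ be the phase along the cycle, $W$ the coordinate along the generalized eigenvector, and $z$ the amplitude of the mode $\lambda_1$. The variables $W$, $z$ and $\zeta e^{-2i\Theta}$ have frequencies $0$, $\sigma$ and $2\sigma$, and $0<5\sigma<1$. Removing the nonresonant quadratic terms leaves

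$$\begin{aligned}\Theta'&=1+W+O_2,\\ W'&=\lambda_0W+g\nu+bW^2+c|z|^2+\tilde c|\zeta|^2+O_3,\\ z'&=(\lambda_1+aW)z+h\,\zeta e^{-2i\Theta}\bar z+O_3 .\end{aligned}\tag{S12}$$

Here $O_j$ denotes terms of order at least $j$, periodic in $\Theta$. The variables $W,z,\zeta$ and the deviations of $B,K,\varpi$ count as first order, and $\nu$ counts as second order.

*Step 3: the coefficients.* We show that $a=O(\varepsilon^2)$ and that $g,c,h\ne0$.

Consider the unforced cycles with the same $\alpha$ and $K$ and with frequency $\omega(1+W)$. In the present time unit their complex exponent is

$$(1+W)\,\lambda_1\big(\varepsilon(1+W)^{-2},\,B(1+W),\,K\big).$$

Once $g\ne0$ is known, (S12) shows that these cycles have $\nu=O(W^2)$ and exponent $i\sigma+aW+O(W^2)$. Hence $a=O(\varepsilon^2)$.

The other coefficients follow from solvability conditions. The quadratic term in a perturbation $\delta\phi_j$ is $\frac12\varepsilon\sin\phi_j\,\delta\phi_j^2$. We need four rotator profiles:

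* $u$, the eigenfunction for $i\sigma$ in sector $1$;
* $u^*$, the corresponding solution of the transposed problem, in sector $-1$;
* $\ell$, the periodic solution of the transposed problem, in sector $0$;
* $y$, the response of (S5) to the forcing $e^{2i\tau}$, in sector $2$ at $\lambda=2i\sigma$.

The first three are normalized to mean one. Their librator components are $O(\varepsilon^2)$, $O(\varepsilon^2)$ and $O(\varepsilon^4)$, and that of $y$ is $O(1)$. Up to $O(\varepsilon^4)$, which also covers (S4), the coefficients $g$, $c$ and $h$ are therefore nonzero multiples of

$$\langle\ell\rangle,\qquad\langle\ell S|u|^2\rangle,\qquad\langle u^*S\bar uy\rangle .$$

In particular $g\ne0$.

Put $\beta=Kq\gamma\varepsilon/2$. The formula $u=v^\lambda+\mathcal RTu$ and its transpose give, up to $O(\varepsilon^3)$,

$$u=v-i\beta e^{i\tau},\qquad u^*=Z-i\beta e^{-i\tau},\qquad \ell=Z .$$

Hence, to the same accuracy,

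$$|u|^2=v^2+2\beta\sin\tau,\qquad u^*\bar u=Zv .$$

Differentiating $Lv=0$ gives $Lv'=Sv^2$, so $\langle ZSv^2\rangle=0$. Therefore

$$\langle\ell S|u|^2\rangle=\beta\varepsilon+O(\varepsilon^4)\neq0,$$

and $c\ne0$.

Next, solving the nonzero harmonics in sector $2$ gives $y=y_0[v+O(\varepsilon^3)]+\tilde y$, where

$$\tilde y=-\tfrac\varepsilon8e^{i\tau}-\left[\tfrac14+O(\varepsilon)\right]e^{2i\tau}+O(\varepsilon)\,e^{3i\tau}+O(\varepsilon^2).$$

The mean equation is

$$y_0F_2(2i\sigma)=-\langle(C+\delta C)\tilde y\rangle=O(\varepsilon^2).$$

For $n\ge4$, Eqs. (S8) and (S9) give $F_2(2i\sigma)=2i\sigma\gamma[1+O(\varepsilon)]$, so $y_0=O(1/\varepsilon)$. Since $\langle ZSv^2\rangle=0$, the term with $y_0$ contributes only $O(\varepsilon^3)$ to $\langle u^*S\bar uy\rangle$.

Finally, $\varphi=\tau+\varepsilon\sin\tau+O(\varepsilon^2)$ gives

$$ZvS=\varepsilon\sin\tau+\tfrac32\varepsilon^2\sin2\tau+O(\varepsilon^3).$$

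Thus

$$\langle u^*S\bar uy\rangle=\tfrac i2\left(-\tfrac18-\tfrac38\right)\varepsilon^2+O(\varepsilon^3)\ne0,$$

and $h\ne0$. All these estimates are uniform in $N$.

*Step 4: rescaling.* From now on $\varepsilon$, $m$ and $n$ are fixed. Given $\mu,\delta,\Gamma$ and a small $\kappa>0$, Steps 1 and 3 allow us to choose the five parameters so that

$$|h\zeta|=\kappa,\qquad g\nu=-\tilde c|\zeta|^2,\qquad \lambda_0=-\kappa\Gamma,\qquad \lambda_1+i(1-\varpi/2)=\kappa(-\mu+i\delta).$$

Put $\varsigma=-\operatorname{sgn}c$, $W=\kappa V$ and $ze^{i(\Theta-\varpi\tau/2+\theta_0)}=\kappa U$. For a suitable constant $\theta_0$, Eq. (S12) in the time $\kappa\tau$ becomes

$$\dot U=[-\mu+i\delta+(a+i)V]U+i\varsigma\bar U,\qquad \dot V=-\Gamma V+bV^2+c|U|^2,\qquad \dot\Theta=\kappa^{-1}+V .$$

The remainders are $O(\kappa)$ in $C^1$ with respect to $(U,V,\Theta)$, uniformly in time, for bounded $U$ and $V$.

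Let $a_2=1+\operatorname{Im}a>0$. For constants $A_1,A_2>0$ and a small $\vartheta>0$, choose

$$\mu=\tfrac12\vartheta A_1,\qquad\Gamma=\vartheta A_2,\qquad\delta=-\varsigma+\tfrac12\varsigma\vartheta^2\left(1+\tfrac14A_1^2\right),$$

$$U=\frac{\vartheta^{3/2}}{\sqrt{2a_2|c|}}\left[x_1+\tfrac i2\varsigma\vartheta\left(x_2+\tfrac12A_1x_1\right)\right],\qquad V=-\frac{\varsigma\vartheta^2}{2a_2}\,x_3 .$$

In the time $\vartheta\kappa\tau$, substitution gives

$$\dot x_1=x_2,\qquad\dot x_2=(1-x_3)x_1-A_1x_2,\qquad\dot x_3=-A_2x_3+x_1^2,\qquad\dot\Theta=\text{const}.\tag{S13}$$

The remainders are arbitrarily small in $C^1$ if first $\vartheta$ and then $\kappa$ are taken small.

*Step 5: robust chaos.* The first three equations of (S13) are the Shimizu–Morioka system. By Theorem 3 of Ref. [15], with the definitions in its Secs. 1.1 and 1.2, there are $A_1,A_2>0$ for which this system has a bounded, strictly forward-invariant domain $\mathcal D$ with a continuous invariant splitting $N_1\oplus N_2$ such that:

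* the line $N_2$ is exponentially contracted and is dominated by the plane $N_1$;
* area in $N_1$ grows exponentially.

Consider the action of the linearization of (S13) on $\bigwedge^3\mathbb R^4$. The line $\bigwedge^2N_1\wedge\partial_\Theta$ is exponentially expanded. It dominates $N_1\wedge N_2\wedge\partial_\Theta$ because $N_1$ dominates $N_2$. It dominates $\bigwedge^2N_1\wedge N_2$ because $N_2$ is contracted.

For some large $t_0$, the time-$t_0$ map therefore sends $\overline{\mathcal D}\times S^1$ into its interior. It also maps a cone field around that line strictly into itself and expands its elements by a factor greater than $2$. These properties are $C^1$-open and do not depend on the constant speed of $\Theta$. They hold for every time-$t_0$ map of the system with remainders.

Consequently every trajectory starting in $\mathcal D\times S^1$ stays near the cycle. Along it, the third exterior power of the derivative grows at least like $2^{t/t_0}$, so the derivative itself grows at least like $2^{t/(3t_0)}$.

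All noncritical exponents are stable. The center manifold therefore attracts exponentially along a $C^1$ invariant foliation [16], and projection along the leaves is a submersion commuting with the flow. The nearby points that project into $\mathcal D\times S^1$ form an open set. Their trajectories stay near the cycle, so they are chimeras by Sec. B, and they inherit the positive Lyapunov exponent.

Each condition used in this step is open in the five parameters. This proves Theorem 2. ∎
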